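\documentclass{PoS}

\title{Evolution of the subleading shape functions in semileptonic B decays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\ShortTitle{Subleading shape functions in semileptonic B decays}

\abstract{We derive the full one-loop evolution equations of the three non-universal shape functions $t$, $u$ and $v$ that enter inclusive $B\to X_u l\nu$ decays at order $1/m_b$. The equation for $t$ closes and is solved exactly, correcting an earlier result. The functions $u$ and $v$ mix with two-gluon and four-quark operators, through kernels that we obtain in closed form.}

\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\bea{\begin{eqnarray}}
\def\eea{\end{eqnarray}}
\def\la{\langle}
\def\ra{\rangle}
\def\lla{\langle\!\langle}
\def\rra{\rangle\!\rangle}
\def\tr{\mathrm{tr}\,}
\def\nsl{n\!\!\!/}

\begin{document}

\section{Introduction}

The inclusive determination of $|V_{ub}|$ relies on measurements that include the threshold region, where the local operator expansion is replaced by an expansion in shape functions. The review \cite{Ricciardi} compared four theoretical approaches. It singled out the modelling of the subleading shape functions as one of the differences between BLNP \cite{BLNP} and GGOU \cite{GGOU}, and it reported inclusive values of $|V_{ub}|$ about $2\sigma$ above the exclusive ones. The recent Belle~II result is still higher than the exclusive average \cite{BelleII}.

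The partonic calculation has since reached third order in $\alpha_s$ \cite{Chen,Fael}. The hadronic corrections of order $1/m_b$ are much less developed. They were classified at tree level in Refs.~\cite{BLM,LS,BNP,BCMP}, but their scale dependence is only partly known.

The closest work is by Trott and Williamson (TW) \cite{TW}. They computed matrix elements with at most one external gluon, and left open both the renormalization of the function $u$ and the mixing with two-gluon operators. Paz \cite{Paz} obtained the one-loop free-quark matrix elements. More recently, Bartocci, B\"oer and Hurth \cite{BBH} derived the evolution of $g_{17}$, a different function which involves two light-cone directions and appears in penguin decays.

Here we derive the one-loop evolution of $t$, $u$ and $v$, including all gluon and light-quark operators and for any number of colours. To our knowledge this has not been done before. We do not compute the ${\cal O}(\alpha_s)$ coefficients of these functions in the decay rate, and we do not extract a new value of $|V_{ub}|$.

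\section{Inclusive $b\to u$ decays}

At tree level the hadronic tensor reads, in the notation of Bosch, Neubert and Paz \cite{BNP},
\bea
W^{\mu\nu}&=&\int d\omega\,\delta(n\cdot p+\omega)\Big\{(n^\mu v^\nu+n^\nu v^\mu-g^{\mu\nu}-i\epsilon^{\mu\nu\alpha\beta}n_\alpha v_\beta)
\Big[S+\frac{\omega S+s+t}{m_b}+\frac{u-v}{\bar n\cdot p}\Big]\nonumber\\
&&-2(n^\mu v^\nu+n^\nu v^\mu)\frac{t}{\bar n\cdot p}+2n^\mu n^\nu\Big[\frac{t+v}{\bar n\cdot p}-\frac{\omega S+t}{m_b}\Big]\Big\}
\eea
where $p=m_bv-q$ and $S(\omega)$ is the leading shape function. The function $s$ comes from the $1/m_b$ Lagrangian and can be absorbed into $S$ for every decay channel, so we do not consider it. The functions $t$, $u$ and $v$ cannot be absorbed in this way.

We work with the Laplace transforms $\tilde f(\zeta)=\int d\omega\,e^{\omega\zeta}f(\omega)$, that is at imaginary light-cone distance. It is then convenient to use Euclidean notation, with
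\[
v=e_4,\qquad n=e_4-ie_3,\qquad n^2=0,\qquad n\cdot v=1 .
\]
The indices $i,j$ are transverse, and an index $n$ or $v$ denotes contraction with that vector. We set $D=\partial-iA$ and $G_{\mu\nu}=i[D_\mu,D_\nu]$, with Lagrangian $(G^a_{\mu\nu})^2/4g^2+\bar q\gamma_\mu D_\mu q$ and massless light quarks. The number of colours is $N$. We abbreviate
\beq
F_i=G_{ni},\qquad H=G_{12},\qquad E=G_{nv},\qquad j=T^a\,\bar q\,\nsl\,T^aq
\eeq

All operators have the form
\beq
{\cal O}[X]=\bar h(\zeta n)\,\Gamma\,X\,h(0)
\eeq
where $h$ is the static quark field and $X$ is made of fields at points $zn$ with $0\le z\le\zeta$. Light-like Wilson lines are understood. The definitions (34) and (36) of Ref.~\cite{BNP} identify the transformed shape functions with the forward matrix elements, divided by $2m_B$, of
\beq
\tilde S:\ X=1,\qquad
\tilde t:\ X=\int_0^\zeta dz\,F_i,\qquad
\tilde u:\ X=\int_0^\zeta dz\,D_\perp^2,\qquad
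\tilde v:\ X=\int_0^\zeta dz\,H
\eeq
Here $D_\perp^2=D_iD_i$ acts on everything to its right. The spin matrix $\Gamma$ is $1$ for $\tilde S$ and $\tilde u$, $\sigma_3$ for $\tilde v$, and proportional to $\epsilon_{ij}\sigma_j$ for $\tilde t$. It is unaffected by renormalization.

In the $\overline{\rm MS}$ scheme we write
\beq
\frac{d\,{\cal O}[X]}{d\ln\mu}=\frac{\alpha_s}{2\pi}\Big\{C_F(2-4L)\,{\cal O}[X]+{\cal O}\big[R[X]\big]\Big\},
\qquad L=\ln(\mu\zeta e^{\gamma_E})
\label{rge}
\eeq
The first term is the known anomalous dimension of $\tilde S$ \cite{leading}, so that $R[1]=0$. Our main result, valid up to operators that vanish by the equations of motion, is
\bea
R\Big[\int dz\,F_i\Big]&=&-N\int dz\,F_i\label{Rt}\\
R\Big[\int dz\,H\Big]&=&2i\int_{12}w\,\Big\{(r_1-r_2)\,\epsilon_{ij}\big[NF_i(r_1)F_j(r_2)+\tr F_i(r_1)F_j(r_2)\big]+g^2{\cal N}_5\Big\}\label{Rv}\\
R\Big[\int dz\,D_\perp^2\Big]&=&\frac{12\,C_F}{\zeta}-4Ng^2\int_0^\zeta dr\,\frac{r(\zeta-r)}{\zeta}\,j(r)-2g^2\int_{12}w\,{\cal N}\nonumber\\
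&&+\,4N\int_{12}\Big[\frac{2r_2(\zeta-r_1)}{\zeta}-(r_1-r_2)\,w\Big]F_i(r_1)F_i(r_2)\label{Ru}
\eea
The symbol $\int_{12}$ denotes integration over $0<r_2<r_1<\zeta$, and
\bea
w&=&\ln\frac{r_1(\zeta-r_2)}{\zeta\,(r_1-r_2)}\nonumber\\
{\cal N}&=&T^aT^b\big[\bar q(r_1)\,\nsl\,T^aT^bq(r_2)-\bar q(r_2)\,\nsl\,T^bT^aq(r_1)\big]\nonumber\\
{\cal N}_5&=&T^aT^b\big[\bar q(r_1)\,\gamma_1\gamma_2\nsl\,T^aT^bq(r_2)+\bar q(r_2)\,\gamma_1\gamma_2\nsl\,T^bT^aq(r_1)\big]
\eea
The outer colour matrices act on the heavy quark, and light flavours are summed.

Let $U(\zeta;\mu,\mu_0)=\tilde S(\zeta,\mu)/\tilde S(\zeta,\mu_0)$ be the leading evolution factor. We also set $\eta=\alpha_s(\mu)/\alpha_s(\mu_0)$ and $\beta_0=11N/3-2n_f/3$. Equation (\ref{Rt}) gives
\beq
\tilde t(\zeta,\mu)=\eta^{N/\beta_0}\;U(\zeta;\mu,\mu_0)\;\tilde t(\zeta,\mu_0)
\label{solt}
\eeq
Thus $\tilde t/\tilde S$ runs with the same exponent as the local chromomagnetic operator \cite{FGL}, at every $\zeta$.

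The first term of Eq.~(\ref{Ru}) can also be integrated. It contributes
\beq
u(\omega,\mu)\supset\frac{12\,C_F}{\beta_0}\,\ln\frac1\eta\,\int_\omega^\infty d\omega'\,S(\omega',\mu)
\label{solu}
\eeq
For $n_f=3$ and $\eta=3/4$, which roughly corresponds to evolving from 1 to 1.5~GeV, the extra factor in Eq.~(\ref{solt}) is $0.91$ and the coefficient in Eq.~(\ref{solu}) is $0.51$.

The remaining terms in Eqs.~(\ref{Rv}) and (\ref{Ru}) contain two light fields and are new hadronic quantities. The set $S,t,u,v$ is therefore not closed under evolution. The new operators are quasi-partonic, and their own evolution is generated by known two-particle kernels \cite{BFLK,KO}; we do not solve it here.

\section{One-loop poles in a background field}

We use the background field method of Balitsky and Braun \cite{BB}. The gluon field is split into a background $A$ and a quantum field $a$. The background obeys the equations of motion and the gauge condition $A_n=0$, so that $F_i=\partial_zA_i$ and $E=\partial_zA_v$. Since $\delta_{\mu\nu}=\delta^\perp_{\mu\nu}+n_\mu v_\nu+v_\mu n_\nu-n_\mu n_\nu$, we have
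\beq
J\equiv D_\mu G_{n\mu}=D\cdot F+\partial_zE=ig^2j
\label{eom}
\eeq
where a dot denotes the transverse product.

The quantum field appears in the insertion $X$ and in three ordered exponentials. One is $\exp(i\int a_n)$ along the light ray. The other two are $\exp(i\int a_v)$ along the incoming heavy line, which ends at $0$, and the outgoing one, which starts at $\zeta n$.

For a segment $z_2<r<z_1$ of the ray we define $\ell=z_1-z_2$, $\beta=(r-z_2)/\ell$ and $\bar\beta=1-\beta$, together with the averages
\beq
\la X\ra=\int_0^1d\beta\,X(r),\qquad
\lla X_1Y_2\rra=\int_0^1d\beta_1\int_0^{\beta_1}d\beta_2\,X(r_1)\,Y(r_2)
\eeq
In background Feynman gauge and in $d=4-2\epsilon$ dimensions, the gluon propagator from $y$ to $x$ has the heat kernel expansion
\beq
\sum_k\Delta_k\,b_k(x,y),\qquad
\Delta_k=g^2\int_0^\infty\frac{d\lambda\,\lambda^k}{(4\pi\lambda)^{d/2}}\,e^{-(x-y)^2/4\lambda}
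\eeq
Here $b_0$ is $\delta_{\mu\nu}$ times the straight adjoint link, and $[k+(x-y)_\mu D_\mu]\,b_k=(D^2-2iG)\,b_{k-1}$. For $x=z_1n$ and $y=z_2n$ this recursion gives, with all fields in the adjoint representation,
\bea
&&b_{1,\mu\nu}=\delta_{\mu\nu}M-2i\la G_{\mu\nu}\ra,\qquad b_{2,nn}=4\lla F_1\cdot F_2\rra\nonumber\\
&&M=-i\ell\,\la\beta\bar\beta J\ra-2\ell^2\lla\bar\beta_1\beta_2\,F_1\cdot F_2\rra
\label{bk}
\eea
Numerical subscripts on $F$ inside an average label the position.

The background quarks add a term in which a quark propagator lies between two gluon propagators. Combining the three with Schwinger parameters, we find
\beq
g^2\Big\lla\bar q_1\gamma_\mu T^a\Big[-\frac12(x\!\!\!/-y\!\!\!/)\,\Delta_1+(\beta_2\,\partial\!\!\!/_2-\bar\beta_1\partial\!\!\!/_1)\,\Delta_2\Big]\gamma_\nu T^bq_2\Big\rra+(x,\mu,a\leftrightarrow y,\nu,b)
\label{quark}
\eeq
where $\partial_1$ acts on $\bar q_1$ and $\partial_2$ on $q_2$. We need $\Delta_2$ only in the $nn$ component, where its other coefficients vanish because $\nsl\nsl=0$.

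At zero transverse separation one has $\partial_i\Delta_k=0$ and $\partial_\perp^2\Delta_k=-(1-\epsilon)\Delta_{k-1}$. A pole arises when both ends of the gluon lie on the ray, or when one end approaches the ray along a heavy line. In the second case $(x-y)^2=\tau^2+2\ell\tau$ with $\tau\to0$. Using $\Delta_0=g^2/[4\pi^2(x-y)^2]$ and $\Delta_{-1}=g^2/[\pi^2(x-y)^4]$ in four dimensions, the poles are, in units of $\alpha_s/4\pi\epsilon$,
\beq
\Delta_1(0)\to1,\qquad\int d\tau\,\Delta_0\to\frac2\ell,\qquad
\int d\tau\,\tau\Delta_{-1}\to\frac4{\ell^2},\qquad\int d\tau\,\Delta_{-1}\to-\frac4{\ell^3}
\label{poles}
\eeq
Terms with more powers of $\tau$ or a higher $k$ are finite. In these units the residue of the single pole is the bracket in Eq.~(\ref{rge}).

The colour algebra requires three identities,
\bea
&&T^aX^{ab}T^b=\frac N2X,\qquad T^a(XY)^{ab}T^b=\frac N2XY+\frac12\tr XY\nonumber\\
&&T^aZT^a=C_FZ-\frac N2Z+\frac12\tr Z
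\label{colour}
\eea
In the first line $X$ and $Y$ are adjoint on the left and fundamental on the right.

Consider first $X=1$. The exchange between a heavy line and the ray gives $-(2C_F/\ell)(\mu\ell e^{\gamma_E})^{2\epsilon}$. Integrating over $\ell$ for both lines and adding the wave function renormalization, we obtain $(\alpha_s/4\pi)\,C_F(-2/\epsilon^2-4L/\epsilon+2/\epsilon)$. This is the first term of Eq.~(\ref{rge}). For a general $X$ we separate the same term by writing the colour factor of such an exchange as $C_FX$ plus a remainder, which belongs to $R$.

Several contractions never contribute to $R$:
\begin{itemize}
\item Those that neither cross nor touch the insertion are already counted.
\item A transverse $a_i$ contracted with a heavy line has no pole, since $\delta_{iv}=0$.
\item Two fields $a_n$ give no pole unless two transverse derivatives act on their propagator, since $\delta_{nn}=b_{1,nn}=0$.
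\item The exchange between the two heavy lines has measure $\tau\,d\tau$, and it also needs two derivatives to diverge.
\end{itemize}

\section{The function $t$}

We start from $X=D_i(z)$, since $F_i=i\,\partial_zD_i(z)$. The contraction of $a_i(z)$ with $a_n(z')$ involves $b_{1,in}=2i\la F_i\ra$. For either ordering it gives $N[D_i(z')-D_i(z)]/|z-z'|$. The quark term (\ref{quark}) vanishes in this component.

When a gluon from a heavy line crosses the insertion, the derivative also acts on the link $b_0=1-iy_i\la A_i\ra+\dots$. By Eq.~(\ref{colour}) the colour factor is
\[
C_FD_i(z)+\frac N2\big[\la D_i\ra-D_i(z)\big]
\]
with the average taken over the segment spanned by the gluon. It multiplies $-2/\ell$. Therefore
\bea
\frac1NR[D_i(z)]&=&\int_0^\zeta dz'\,\frac{D_i(z')-D_i(z)}{|z-z'|}
-\int_z^\zeta\frac{dz'}{z'}\big[\la D_i\ra_{(0,z')}-D_i(z)\big]\nonumber\\
&&-\int_0^z\frac{dz'}{\zeta-z'}\big[\la D_i\ra_{(z',\zeta)}-D_i(z)\big]
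\label{RD}
\eea
At $z=0$ the integrands combine into $d\la D_i\ra_{(0,z')}/dz'$, and similarly at $z=\zeta$. Hence
\beq
R[D_i(0)]=N\big[\la D_i\ra_{(0,\zeta)}-D_i(0)\big],\qquad
R[D_i(\zeta)]=N\big[\la D_i\ra_{(0,\zeta)}-D_i(\zeta)\big]
\label{ends}
\eeq
The difference of these two equations is Eq.~(\ref{Rt}).

The unintegrated operator can be solved as well. With $\xi=z/\zeta$, the derivative of Eq.~(\ref{RD}) reads $R[F_i]=-NK_{3/2}F_i$, where
\beq
K_\kappa f(\xi)=\int_0^1\frac{d\alpha}\alpha\Big[2f(\xi)-\bar\alpha^{2\kappa-1}f(\bar\alpha\xi)-\bar\alpha^{2\kappa-1}f(\bar\alpha\xi+\alpha)\Big]+f(\xi)\ln(\xi\bar\xi)
\label{K}
\eeq
and a bar denotes one minus the variable. In terms of $\sigma=\ln(\xi/\bar\xi)$ and $\phi(\sigma)=(\xi\bar\xi)^\kappa f(\xi)$, the kernel becomes a convolution,
\beq
K_\kappa\phi(\sigma)=\int_{-\infty}^\infty d\sigma'\;\frac{e^{-|\sigma'|}\phi(\sigma)-e^{-\kappa|\sigma'|}\phi(\sigma-\sigma')}{1-e^{-|\sigma'|}}
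\eeq
A Fourier transform in $\sigma$ diagonalizes it. For $|{\rm Im}\,\rho|<\kappa$, the moment $\int d\xi\,\xi^{\kappa-1+i\rho}\,\bar\xi^{\,\kappa-1-i\rho}f$ has eigenvalue
\beq
e_\kappa(\rho)=\psi(\kappa+i\rho)+\psi(\kappa-i\rho)-2\psi(1)
\label{eig}
\eeq
Each such moment of the quark-gluon correlator thus evolves with the factor $\eta^{Ne_{3/2}(\rho)/\beta_0}\,U$. The weights $\xi$ and $\bar\xi$ correspond to $i\rho=\pm1/2$ and have $e_{3/2}=1$, in agreement with Eq.~(\ref{Rt}).

The spectrum (\ref{eig}) and the variable $\sigma$ are familiar from flux-tube excitations of light-like Wilson loops \cite{flux}. Braun, Manashov and Offen \cite{BMO} found the same spectrum, at large $N$, for the three-particle $B$ meson distribution amplitude. In the present case it is exact in $N$.

\section{The function $v$}

The quantum part of $H(z)$ is $\epsilon_{ij}D_ia_j-i[a_1,a_2]$. The self-contraction of the commutator gives $-2NH(z)$. The gluons from the heavy lines that cross the insertion give $-NH(z)\ln(\xi\bar\xi)$.

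There remains the contraction of $\epsilon_{ij}D_ia_j(z)$ with $ia_n(z')$. For $z'<z$, differentiating the field strength and the links in $b_{1,jn}$ yields
\beq
D_ib_{1,jn}=2i\la\beta D_iF_j\ra+2\ell\,\lla\beta_1F_i(r_1)F_j(r_2)+\beta_2F_j(r_1)F_i(r_2)\rra
\eeq
We contract with $\epsilon_{ij}$ and use the Bianchi identity $\epsilon_{ij}D_iF_j=\partial_zH$. In the quark term (\ref{quark}) only the derivative of $x\!\!\!/$ survives. Including the colour matrices, the result is
\beq
-\frac N\ell\big[H(z)-\la H\ra\big]
+i\,\Big\lla(r_1-r_2)\,\epsilon_{ij}\big[NF_i(r_1)F_j(r_2)+\tr F_i(r_1)F_j(r_2)\big]+g^2{\cal N}_5\Big\rra
\label{vbulk}
\eeq
The region $z'>z$ gives the same expression on the segment $(z,z')$.

An integration by parts shows that
\beq
H(z)+\int_0^z\frac{dz'}{z-z'}\big[H(z)-\la H\ra_{(z',z)}\big]=\int_0^1\frac{d\alpha}\alpha\big[H(z)-\bar\alpha H(\bar\alpha z)\big]
\eeq
Adding the mirror relation, we see that all terms linear in $H$ sum to $-NK_1H$. Since $e_1(0)=0$, they disappear after integration over $z$.

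The second term of Eq.~(\ref{vbulk}) occurs twice, and its integral over the ends of the gluon is
\beq
\int_{r_1}^\zeta dz_1\int_0^{r_2}\frac{dz_2}{(z_1-z_2)^2}=w
\label{wint}
\eeq
This gives Eq.~(\ref{Rv}).

\section{The function $u$}

The insertion is now $D_\perp^2-i(2a_iD_i+[D_i,a_i])-a_ia_i$. The last term has no pole, because $b_{1,ii}$ vanishes at coincident points. The exchange between the two heavy lines contributes $\zeta\int d\tau\,\tau\,C_F\Delta_{-1}\to4C_F/\zeta$.

Let us next consider a gluon between a heavy line and the ray. It spans the segment $(0,z')$ for the incoming line and $(z',\zeta)$ for the outgoing one. We integrate the position of the insertion over this segment, which gives a factor $\ell$ times an average. There are three divergent terms. Upper signs below refer to the incoming line.

In the first term no derivative acts on $\Delta_0$. Let $W$ be the fundamental link from $y$ to $x$, so that $b_0^{ab}T^b=W^{-1}T^aW$. The colour factor is then $T^a\la WD_\perp^2W^{-1}\ra T^aW$. Expanding
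\[
W=1-iy_i\la A_i\ra-y_iy_j\big(i\la\bar\beta\,\partial_jA_i\ra+\lla A_i(r_1)A_j(r_2)\rra\big)+\dots
\]
we obtain $\la WD_\perp^2W^{-1}\ra=\partial_\perp^2+M'$, with
\bea
M'&=&-i\la(2\beta-1)\,\partial\cdot A\ra+2\lla A_1\cdot A_2\rra-\la A\cdot A\ra\nonumber\\
&=&-i\ell\,\la\beta\bar\beta\,D\cdot F\ra-2\ell^2\lla\bar\beta_1\beta_2F_1\cdot F_2\rra
\;=\;M+i\la(2\beta-1)E\ra
\eea
Here $M$ is given by Eq.~(\ref{bk}) in the fundamental representation. The second line follows by integration by parts and Eq.~(\ref{eom}). After separating $C_F$, this term contributes $NM'-\tr M$.

In the second term both derivatives act on $\Delta_1$. It involves $b_{1,nv}$ or $b_{1,vn}$ and contributes $NM+\tr M\mp2iN\la E\ra$. The quark term does not enter, since it is proportional to $\tau$.

In the third term both derivatives act on $\Delta_0$, and the link must be kept to first order in $\tau$. Relative to the path along the heavy line and the ray, it equals $1+i\tau\ell\la\bar\beta E\ra$ for the incoming line and $1-i\tau\ell\la\beta E\ra$ for the outgoing one. By Eq.~(\ref{poles}) we get $-4C_F/\ell^2$ in both cases, plus $2iN\la\bar\beta E\ra$ or $-2iN\la\beta E\ra$ respectively.

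The sum of the three terms is
\beq
-\frac{4C_F}{\ell^2}+2NM\mp iN\la E\ra
\label{edge}
\eeq
which has to be integrated over $z'$. In dimensional regularization $\int_0^\zeta d\ell\,\ell^{-2+2\epsilon}\to-1/\zeta$, so each heavy line supplies $4C_F/\zeta$. Together with the exchange between the two lines, this gives $12C_F/\zeta$.

We now turn to a gluon with both ends on the ray, at $z_2<z_1$, and treat first the gluonic background. If one end belongs to the insertion, the two possibilities add up to
\beq
T^a\Big[(\partial_i^x+\partial_i^y)\,b_i-iA_i(z_1)\,b_i+i\,b_i\big(2A_i(z_1)-A_i(z_2)\big)\Big]^{ab}T^b
+2\,T^ab_i^{ab}T^b\big[D_i(z_1)-D_i(z_2)\big]
\eeq
where $b_i=b_{1,in}=-b_{1,ni}=2i\la F_i\ra$. The first bracket equals $2i\la D\cdot F\ra-4\ell\lla F_2\cdot F_1\rra$, and the last term equals $2N\ell\,\la F\ra\cdot\la F\ra$. By Eq.~(\ref{colour}) the total is
\beq
iN\la D\cdot F\ra+2\ell\,\lla NF_1\cdot F_2-\tr F_1\cdot F_2\rra
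\eeq
If instead the insertion lies between the two ends, both derivatives act on $\Delta_2$, and we obtain
\beq
\ell\,T^ab_{2,nn}^{ab}T^b=2\ell\,\lla NF_1\cdot F_2+\tr F_1\cdot F_2\rra
\eeq

For the quark background, the first case gives
\beq
T^a\big[(\partial^x_i+2\partial^y_i)\,b_{1,in}+\partial_i^yb_{1,ni}\big]^{ab}T^b=(-1+2+1)\,g^2\lla{\cal N}\rra
\eeq
The second case gives, after an integration by parts,
\beq
2g^2\ell\,\lla(\beta_2\partial_{r_2}-\bar\beta_1\partial_{r_1})\,{\cal N}\rra
=2g^2\la{\cal N}(r,r)\ra-4g^2\lla{\cal N}\rra
\eeq
Since ${\cal N}(r,r)=-Nj/2$, the local term equals $iN\la J\ra$.

Collecting these results and using Eq.~(\ref{eom}), a gluon with both ends on the ray contributes
\beq
2iN\la J\ra-iN\,\frac{E(z_1)-E(z_2)}\ell+4N\ell\,\lla F_1\cdot F_2\rra-2g^2\lla{\cal N}\rra
\label{bulk}
\eeq

It remains to integrate Eq.~(\ref{bulk}) over $z_1$ and $z_2$, and Eq.~(\ref{edge}) over $z'$. For $\zeta=1$ the weights of the operators are
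\beq
\begin{array}{lll}
&\mbox{from Eq.~(\ref{bulk})}&\mbox{from Eq.~(\ref{edge}), both lines}\\[3pt]
iNE(r):&-\ln(r/\bar r)&\ln(r/\bar r)\\[2pt]
2iNJ(r):&-r\ln r-\bar r\ln\bar r&r\ln r+\bar r\ln\bar r+2r\bar r\\[2pt]
4NF_1\cdot F_2:\ &(r_1-r_2)\ln(r_1-r_2)-r_1\ln r_1-\bar r_2\ln\bar r_2\quad&r_2\ln r_1+\bar r_1\ln\bar r_2+2\bar r_1r_2\\[2pt]
-2g^2{\cal N}:&w&0
\end{array}
\label{weights}
\eeq
The chromoelectric field cancels. Adding the two columns, setting $J=ig^2j$ and restoring $\zeta$, we arrive at Eq.~(\ref{Ru}).

\section{Comparison with previous results}

A first check is provided by conformal symmetry. The projective maps of the ray that fix $0$ and $\zeta$ are translations in $\sigma$, and one-loop kernels with two light fields are expected to respect them. Let $\varrho=r(\zeta-r)/\zeta=dr/d\sigma$ and $\delta=\sigma_1-\sigma_2$. Then
\beq
w=-\ln(1-e^{-\delta}),\qquad r_1-r_2=2\sqrt{\varrho_1\varrho_2}\,\sinh\frac\delta2,\qquad
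\frac{r_2(\zeta-r_1)}\zeta=\sqrt{\varrho_1\varrho_2}\;e^{-\delta/2}
\eeq
Equations (\ref{Rv}) and (\ref{Ru}) are therefore invariant when written in terms of $\varrho^{3/2}F$, $\varrho\,q$ and $\varrho^2j$. Neither column of Eq.~(\ref{weights}) has this property by itself.

The term $12C_F/\zeta$ can be compared with the soft region computed by Paz. The poles proportional to $1/\bar n\cdot p$ in Eqs.~(35) and (36) of Ref.~\cite{Paz} add up to $(\alpha_sC_F/4\pi)\,12/\epsilon$ times the leading Dirac structure, in agreement with our result.

The kernel $K_{3/2}$ can be assembled independently from the gluon--heavy quark kernel in Eq.~(16) of Ref.~\cite{BMO}. With our convention for $\mu$, that kernel reads
\beq
N\Big\{\int_0^1\frac{d\alpha}\alpha\big[f(z)-\bar\alpha^2f(\bar\alpha z)\big]+\Big[\ln(\mu ze^{\gamma_E})-\frac12\Big]f(z)\Big\}
\eeq
We take one copy for each heavy quark and add $(C_F-N/2)(4L-2)$ for the heavy pair. The sum is $C_F(4L-2)+NK_{3/2}$, as found above.

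We finally compare with TW \cite{TW}. Up to a common normalization, their operators $Q_1$ and $\bar Q_1$ are our $D_i(0)+D_i(\zeta)$ and $2\la D_i\ra$. The sum of the two Eqs.~(\ref{ends}) reproduces their pole $(C_A/\epsilon)(\bar Q_1-Q_1)$. Their operator $Q_2$ is the difference $D_i(\zeta)-D_i(0)$, which defines $t$, and they state that it has the leading anomalous dimension. We disagree with this statement: both Eqs.~(\ref{ends}) and the kernel of Ref.~\cite{BMO} give the additional term $-N$.

For $Q_4$, which defines $v$, we confirm their one-gluon result, and Eq.~(\ref{Rv}) supplies the mixing that one-gluon matrix elements cannot detect. The comparison is summarized in Table~\ref{tab}.

\begin{table}[t]
\centering
\begin{tabular}{lll}\hline\hline
{\bf Function}&{\bf Previous results}&{\bf This work}\\ \hline\hline
$t$&evolves like $S$ \cite{TW}&extra factor $\eta^{N/\beta_0}$, Eq.~(\ref{solt})\\ \hline
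$v$&one-gluon part only \cite{TW}&two-gluon and four-quark mixing, Eq.~(\ref{Rv})\\ \hline
$u$&free-quark matrix element only \cite{Paz}&full operator equation, Eq.~(\ref{Ru})\\ \hline\hline
\end{tabular}
\caption{One-loop evolution of the non-universal shape functions at order $1/m_b$.}
\label{tab}
\end{table}

\end{document}
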